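\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\frD{\mathfrak{D}}
\newcommand\supp{\operatorname{supp}}
\newcommand\jb[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of H\"ormander's theorem for SPDEs]
{A short proof of H\"ormander's theorem for
stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's local hypoellipticity theorem for
SPDEs whose coefficients are merely predictable in time, including its
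pathwise estimate and its version up to the ends of the time interval.
No hypoellipticity or subellipticity result is quoted, the calculus of
pseudo-differential operators is not used, and no auxiliary PDE or SPDE
has to be solved.
\end{abstract}

\keywords{Hypoellipticity, degenerate SPDEs, energy inequality}
\subjclass[2020]{60H15, 35R60, 35H10}

\maketitle

\section{Introduction}

Throughout the article $w^{1}_{t},...,w^{d_{1}}_{t}$ are independent
Wiener processes relative to a complete filtration $\{\cF_{t}\}$ on a
complete probability space $(\Omega,\cF,P)$. With a vector field
$\sigma$ on $\bR^{d}$ we associate the operator
$L_{\sigma}=\sigma^{i}D_{i}$, where $D_{i}=\partial/\partial x^{i}$.
A repeated index $i$ is summed from $1$ to $d$, and a repeated index $k$
from $1$ to $d_{1}$. We are concerned with the equation
\begin{equation}\label{spde}
du_{t}=(L_{t}u_{t}+c_{t}u_{t}+f_{t})\,dt
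+(L_{\sigma^{k}_{t}}u_{t}+\nu^{k}_{t}u_{t}+g^{k}_{t})\,dw^{k}_{t},
\end{equation}
in which
$$
L_{t}=\frac12\sum_{j=1}^{d_{1}+d_{2}}L^{2}_{\sigma^{j}_{t}}
+L_{\sigma^{0}_{t}}
$$
and the coefficients are smooth in $x$ and predictable in $(\omega,t)$.

Krylov \cite{Kr16} proved that every generalized solution of
\eqref{spde} is smooth in $x$ wherever the free terms are smooth and the
fields $\sigma^{d_{1}+1},...,\sigma^{d_{1}+d_{2}}$ satisfy H\"ormander's
condition \cite{Ho67}. The condition is needed only locally in $(t,x)$
and only on an arbitrary event $\Omega_{0}\in\cF$. He also estimated the
derivatives of $u$ pathwise, with a random constant which is the same
for all solutions. Our aim is to prove all of this in a few pages.

Hypoellipticity for SPDEs was studied earlier by Chaleyat-Maurel and
Michel \cite{CM}, under a global condition and for a special dependence
of the coefficients on $(\omega,t)$. After \cite{Kr16}, Qiu \cite{Qi}
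gave a proof which applies It\^o's formula directly to Sobolev norms of
$u$. His theorem is about the Cauchy problem in $\bR^{d}$, with a bracket
condition uniform in $(\omega,t,x)$, and his estimates are for
expectations. It therefore contains neither the local statement nor the
pathwise bound. For deterministic equations on Carnot groups another
approach is due to Bramanti \cite{Br}.

The proof in \cite{Kr16} removes the noise by Wentzell's random change of
variables \cite{We} and then invokes a deterministic theorem, whose proof
occupies the separate article \cite{Kr14}. We keep this plan and simplify
both halves of it.

In \cite{Kr14} a global estimate is first proved in $\cL_{2}$, is carried
to other Sobolev spaces by commuting the second-order operator with
pseudo-differential ones, and is then localized. That article also uses
the solvability of regularized equations and a duality argument. Here all
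of this is replaced by one energy inequality for $\eta u$, where $\eta$
is a cut-off function. It is written in a norm which is finite from the
outset and in which every first-order operator is skew-symmetric up to a
bounded one. Since it holds for the given generalized solution, it
localizes, regularizes, and gains smoothness at the same time.

In \cite{Kr16} the It\^o-Wentzell formula for distributions is derived
from \cite{Kr11}. After that $\nu$ is treated by adding a space variable,
$g$ by solving a nondegenerate SPDE, and the ends of the time interval by
solving two more equations. We obtain the formula from the product rule
for real It\^o processes and make a single substitution,
$$
v_{t}=\Phi_{t}(\zeta_{t}u_{t})
-\int_{S}^{t}\Phi_{s}(\zeta_{s}g^{k}_{s})\,dw^{k}_{s},
$$
where $\Phi_{t}$ is a weighted composition with the flow and $\zeta$ is a
cut-off function. The ends of the time interval need no separate
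treatment.

Most of the ingredients are known. The operator $\Phi_{t}$ comes from the
method of stochastic characteristics, see \cite[Chapter 6]{Ku}. That the
stochastic integral created by the cut-off can be ignored locally was
noticed in \cite{Kr16}. The computation with commutators in
Lemma~\ref{kohn} is Kohn's \cite{Ko}, and versions of it appear in
\cite{Kr14} and \cite{Qi}. Energy inequalities in Sobolev spaces of any
order, with free terms in divergence form, are used in \cite{Qi}. Norms
with a regularizing parameter go back to Friedrichs's lemma and
\cite[Section 2.4]{Ho63}. Apart from basic facts on Sobolev spaces and
stochastic integrals, we quote only the textbook theorem on flows of It\^o
equations with smooth coefficients.

We write $\|\cdot\|_{s}$ for the norm in
$H^{s}=(1-\Delta)^{-s/2}\cL_{2}(\bR^{d})$, $(\cdot,\cdot)$ for the action
of a distribution on a test function, and $B_{R}=\{|x|<R\}$. The numbers
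$0\leq S<T<\infty$ and $R_{0}\in(0,\infty)$ are fixed, and
$$
\Pi=[S,T]\times\bR^{d},\qquad \bH^{s}=\cL_{2}((S,T),H^{s}).
$$
Open sets and neighborhoods in $\Pi$ are understood in the relative
topology. For an open $O\subset\Pi$ we put $O_{t}=\{x:(t,x)\in O\}$, and
$C^{\infty}_{0}(O)$ consists of the smooth functions on $\Pi$ with compact
support in $O$. Such functions need not vanish at $t=S$ or $t=T$. The
argument $t$ is often omitted.

The result is stated in Section~\ref{main}. Sections~\ref{operators} and
\ref{deterministic} contain the deterministic part of the proof, and
Section~\ref{wentzell} the change of variables. They are put together in
Section~\ref{final}.

\section{Main result}\label{main}

\begin{definition}
The class $\frD$ consists of the functions $u$ on $\Omega\times[0,T]$,
with values in the distributions on $B_{R_{0}}$, such that for each
$\chi\in C^{\infty}_{0}(B_{R_{0}})$ the process $(u_{t},\chi)$ is
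predictable and, for some $m\in\bR$ and all $\omega$,
$$
\int_{0}^{T}\|\chi u_{t}\|_{m}^{2}\,dt<\infty .
$$
\end{definition}

\begin{assumption}\label{basic}
(i) The coefficients $\sigma^{j},c,\nu^{k}$ are predictable for each $x$
and smooth in $x$. They and each of their derivatives in $x$ are bounded
on $\Omega\times[0,T]\times B_{R_{0}}$.

(ii) The functions $u,f,g^{k}$ belong to $\frD$. For each
$\chi\in C^{\infty}_{0}(B_{R_{0}})$ there is an $m$ such that
$\chi u_{0}\in H^{m}$ for all $\omega$.

(iii) When applied to any $\phi\in C^{\infty}_{0}(B_{R_{0}})$, the
integral form of \eqref{spde} holds almost surely for all $t\in[0,T]$.
\end{assumption}

Fix an event $\Omega_{0}\in\cF$ and an open subset $Q$ of $\Pi$ lying in
$[S,T]\times B_{R_{0}}$. Let
$[\sigma,\gamma]=L_{\sigma}\gamma-L_{\gamma}\sigma$. By {\em brackets\/}
we mean the fields
$[\gamma_{1},[\gamma_{2},...,\gamma_{l}]...]$, $l\geq1$, in which each
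$\gamma_{j}$ is one of $\sigma^{d_{1}+1},...,\sigma^{d_{1}+d_{2}}$.

\begin{assumption}\label{hormander}
For each $\omega\in\Omega_{0}$ and compact $K\subset Q$, every coordinate
vector of $\bR^{d}$ equals on $K$ a finite linear combination of brackets.
The coefficients of this combination are measurable on $\Pi$, smooth in
$x$, and bounded along with each of their derivatives in $x$.
\end{assumption}

\begin{assumption}\label{data}
For all $\zeta\in C^{\infty}_{0}(Q)$ and $n\geq1$ we have
$\zeta g^{k}\in\bH^{n}$ on $\Omega$, and $\zeta f\in\bH^{n}$,
$\zeta_{S}u_{S}\in H^{n}$ on $\Omega_{0}$.
\end{assumption}

If $Q$ does not meet $\{t=S\}$, then $\zeta_{S}=0$ and nothing is required
of $u_{S}$.

\begin{theorem}\label{theorem}
Let Assumptions \ref{basic}--\ref{data} hold.

{\rm(i)} For almost all $\omega\in\Omega_{0}$ the distribution $u$
coincides in $Q$ with a function whose derivatives in $x$ of all orders
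exist and are continuous in $Q$.

{\rm(ii)} Let $K\subset Q$ be compact and let
$\zeta\in C^{\infty}_{0}(Q)$ equal one near $K$. Take $m\in\bR$, a
multi-index $\alpha$, and an integer $n>|\alpha|+d/2$. There is a finite
random variable $N$, not depending on $u,f,g^{k}$, such that, whenever all
$\zeta g^{k}$ vanish on $\Omega_{0}$, almost surely on $\Omega_{0}$
\begin{equation}\label{estimate}
\sup_{K}|D^{\alpha}u|^{2}\leq N\big(\|\zeta f\|_{\bH^{n}}^{2}
+\|\zeta u\|^{2}_{\bH^{m}}+\|\zeta_{S}u_{S}\|^{2}_{n}\big).
\end{equation}
\end{theorem}

\begin{remark}
Both main results of \cite{Kr16} (Theorems 2.3 and 2.4 of the arXiv
version) are special cases. The first is the case
$Q=(S,T)\times B_{R_{0}}$, $K=[s_{0},t_{0}]\times\bar B_{r}$, in which the
last term of \eqref{estimate} is absent. There $\zeta f$ is measured in
$\bH^{l}$ with $2(l-|\alpha|-2)>d+1$, and one takes for $n$ the integer
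part of $l$.

The second corresponds to $Q=(S,T]\times B_{R_{0}}$ and, when $u_{S}$ is
smooth, to $Q=[S,T]\times B_{R_{0}}$. It is stated with a cut-off function
$\zeta(x)$ independent of $t$. For the latter $Q$ this function is
admissible as it stands. For the former, multiply it by a smooth function
of $t$ with values in $[0,1]$ which is zero near $S$ and one near
$[s_{0},T]$.
\end{remark}

\section{On first-order operators}\label{operators}

Nothing is random in this section and the next. Let $\cA$ be the algebra
of real measurable functions on $\Pi$ which are smooth in $x$, are bounded
along with each derivative in $x$, and equal a constant outside
$[S,T]\times B_{R}$ for some $R$. A {\em first-order operator\/} is an
expression $A=a^{i}D_{i}+a^{0}$ with $a^{0},...,a^{d}\in\cA$. The
commutator of two such operators is again a first-order operator, and for
$a\in\cA$ the commutator $[A,a]$ is the multiplication by
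$a^{i}D_{i}a\in\cA$.

Put $\jb{\xi}=(1+|\xi|^{2})^{1/2}$. For $s\in\bR$ and a parameter
$h\in(0,1]$, let $\Lambda_{s}$ be the Fourier multiplier with symbol
$\lambda_{s}(\xi)=\jb{\xi}^{s}\jb{h\xi}^{-2}$, and let
$$
(v,z)_{s}=(\Lambda_{s}v,\Lambda_{s}z)_{\cL_{2}},\qquad
|v|_{s}=\|\Lambda_{s}v\|_{0}.
$$
For fixed $h$ the norm $|\cdot|_{s}$ is equivalent to $\|\cdot\|_{s-2}$,
whereas $|v|_{s}\uparrow\|v\|_{s}\leq\infty$ as $h\downarrow0$. Moreover,
$$
|v|_{s+1}^{2}=|v|_{s}^{2}+\sum_{i}|D_{i}v|_{s}^{2},\qquad
|(v,z)_{s}|\leq|v|_{s+\kappa}|z|_{s-\kappa},\quad\kappa\in\bR.
$$
The constants $N$ in Sections~\ref{operators} and \ref{deterministic} may
depend on $s$ and on the operators and cut-off functions involved.
{\em They never depend on $h$, on $t$, or on the functions being
estimated.}

\begin{lemma}\label{skew}
If $a\in\cA$, $A$ is a first-order operator, and $s\in\bR$, then
\begin{equation}\label{bounded}
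|av|_{s}\leq N|v|_{s},\qquad |Av|_{s}\leq N|v|_{s+1},
\end{equation}
and for $v,z\in H^{s-1}$
\begin{equation}\label{parts}
|(Av,z)_{s}+(v,Az)_{s}|\leq N|v|_{s}|z|_{s}.
\end{equation}
\end{lemma}

Proof. By density we may take $v,z\in C^{\infty}_{0}(\bR^{d})$. Let
$q=|s|+2$. Since $h\jb{\xi}\leq\jb{h\xi}$, we have
$|\nabla\lambda_{s}|\leq q\lambda_{s-1}$. If $\theta$ lies on the segment
from $\xi'$ to $\xi$ and $\rho=1+|\xi-\xi'|$, then both
$\jb{\theta}/\jb{\xi'}$ and $\jb{h\theta}/\jb{h\xi'}$ lie in
$[1/\rho,\rho]$. The mean value theorem now gives
$$
|\lambda_{s}(\xi)-\lambda_{s}(\xi')|\leq
q(1+|\xi-\xi'|)^{q+2}\lambda_{s-1}(\xi').
$$
Subtracting a constant from $a$ does not change $[\Lambda_{s},a]$, so in
estimating this commutator we may assume that $a$ has compact support.
Then its Fourier transform $\tilde a$ in $x$ decays faster than any power,
uniformly in $t$. Up to a constant factor, the Fourier transform of
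$[\Lambda_{s},a]v$ is
$$
\int\tilde a(\xi-\xi')\big(\lambda_{s}(\xi)-\lambda_{s}(\xi')\big)
\tilde v(\xi')\,d\xi'.
$$
Young's inequality for convolutions yields
$$
\|[\Lambda_{s},a]v\|_{0}\leq N|v|_{s-1},\quad\text{and hence}\quad
\|[\Lambda_{s},A]v\|_{0}\leq N|v|_{s}.
$$
The first of these estimates implies \eqref{bounded}. By the second, the
sum in \eqref{parts} differs by at most $N|v|_{s}|z|_{s}$ from
$((A+A^{*})\Lambda_{s}v,\Lambda_{s}z)_{\cL_{2}}$. As
$A+A^{*}=2a^{0}-(D_{i}a^{i})$ is a bounded function, \eqref{parts} follows.
\qed

\begin{definition}
First-order operators $M_{1},...,M_{d_{2}}$ {\em span\/} an open set
$O\subset\Pi$ if every $D_{i}$ coincides in $O$ with a finite linear
combination, with coefficients in $\cA$, of the identity and the
commutators $[M_{j_{1}},[M_{j_{2}},...,M_{j_{l}}]...]$ of lengths $l\geq1$.
\end{definition}

\begin{lemma}\label{kohn}
Let $M_{1},...,M_{d_{2}}$ span $O$. Then there is an $\varepsilon>0$ such
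that, for all $s\in\bR$, $t\in[S,T]$, and $z\in H^{s}$ with compact support
in $O_{t}$,
$$
|z|_{s+\varepsilon}\leq NW,\quad\text{where}\quad
W=|z|_{s}+\sum_{j=1}^{d_{2}}|M_{j}z|_{s}.
$$
\end{lemma}

Proof. We claim that every commutator $A$ of length $l$ satisfies
\begin{equation}\label{induction}
|Az|_{s-1+\delta}\leq NW,\qquad\delta=2^{1-l}.
\end{equation}
For $l=1$ there is nothing to prove. Assume \eqref{induction} for $A$, and
let $M=M_{j}$, $C=[M,A]$, $r=s-1+\delta/2$. From $MC=CM+[M,C]$,
$AC=CA+[A,C]$, and \eqref{bounded} we get
$$
|MCz|_{s-1}\leq NW,\qquad|ACz|_{s-2+\delta}\leq NW.
$$
Also $|Az|_{r}+|Mz|_{r}\leq NW$. Since $Az,Mz,Cz\in H^{r-1}$, we can apply
\eqref{parts} twice:
\begin{align*}
|Cz|_{r}^{2}&=(MAz,Cz)_{r}-(AMz,Cz)_{r}\\
&\leq|(Az,MCz)_{r}|+|(Mz,ACz)_{r}|+NW|Cz|_{r}\\
&\leq|Az|_{s-1+\delta}|MCz|_{s-1}+|Mz|_{s}|ACz|_{s-2+\delta}+NW|Cz|_{r}\\
&\leq NW^{2}+NW|Cz|_{r}.
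\end{align*}
The left-hand side is finite, so $|Cz|_{r}\leq NW$. This is
\eqref{induction} for $C$.

Now let $\varepsilon=2^{1-l}$, where $l$ bounds the lengths of the
commutators used to represent $D_{1},...,D_{d}$ in $O$. By
\eqref{induction} and \eqref{bounded},
$|D_{i}z|_{s-1+\varepsilon}\leq NW$ for all $i$, which gives the assertion.
\qed

\section{On deterministic equations}\label{deterministic}

\begin{theorem}\label{det}
Let $M_{0},...,M_{d_{2}}$ be first-order operators such that
$M_{1},...,M_{d_{2}}$ span $O$, and let $m,n\in\bR$. Let $v\in\bH^{m}$ be
continuous on $[S,T]$ with values in some $H^{-p}$, and let
$v_{S}\in H^{n}$, $F\in\bH^{n}$. Suppose that
$$
\partial_{t}v=\sum_{j=1}^{d_{2}}M_{j}^{2}v+M_{0}v+F
$$
as distributions of $(t,x)$ in $O\cap\{S<t<T\}$. Then for every
$\eta\in C^{\infty}_{0}(O)$
$$
\sup_{t\in[S,T]}\|\eta_{t}v_{t}\|_{n}\leq
N\big(\|v_{S}\|_{n}+\|F\|_{\bH^{n}}+\|v\|_{\bH^{m}}\big).
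$$
\end{theorem}

Proof. Take $\varepsilon$ from Lemma~\ref{kohn}. It is enough to show that,
if $s\leq n$, $\eta\in C^{\infty}_{0}(O)$, $\eta'\in\cA$ equals one on
$\supp\eta$, and $v':=\eta'v\in\bH^{s}$, then
\begin{equation}\label{gain}
\sup_{t}\|\eta_{t}v_{t}\|_{s}+\|\eta v\|_{\bH^{s+\varepsilon}}\leq
N\big(\|v_{S}\|_{n}+\|F\|_{\bH^{n}}+\|v'\|_{\bH^{s}}\big).
\end{equation}
Indeed, choose an integer $l\geq0$ with $n-l\varepsilon\leq m$ and
functions $\eta^{(0)},...,\eta^{(l)}=\eta$ in $C^{\infty}_{0}(O)$, each
equal to one on the support of the next. Then apply \eqref{gain} to them in
turn with $s=n-l\varepsilon,...,n-\varepsilon,n$, starting from $\eta'=1$.

To prove \eqref{gain}, put $z=\eta v=\eta v'$ and $a_{j}=[M_{j},\eta]$.
Since
$$
\eta M_{j}^{2}=M_{j}^{2}\eta-2M_{j}a_{j}+[M_{j},a_{j}]
$$
as operators, in the whole of $(S,T)\times\bR^{d}$ we have
\begin{equation}\label{localized}
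\partial_{t}z=\sum_{j\geq1}M_{j}(M_{j}z-2a_{j}v')+M_{0}z+bv'+\eta F,
\end{equation}
where $b=\partial_{t}\eta-a_{0}+\sum_{j\geq1}[M_{j},a_{j}]\in\cA$. We were
allowed to write $v'$ for $v$ because $a_{j}$ and $b$ vanish outside
$\supp\eta$.

The right-hand side of \eqref{localized} is in $\bH^{s-2}$, the function
$z$ is continuous in $H^{-p}$, and $z_{S}\in H^{s}$. Hence $\Lambda_{s}z$ is
absolutely continuous on $[S,T]$ with values in $\cL_{2}$, and
$\partial_{t}|z|_{s}^{2}=2(\partial_{t}z,z)_{s}$ for almost all $t$. For
almost all $t$ we also have $z,v'\in H^{s}$, so that Lemma~\ref{skew} gives
$(M_{0}z,z)_{s}\leq N|v'|_{s}^{2}$ and
$$
\big(M_{j}(M_{j}z-2a_{j}v'),z\big)_{s}\leq
-|M_{j}z|_{s}^{2}+N|v'|_{s}\big(|M_{j}z|_{s}+|v'|_{s}\big).
$$
Therefore
$$
\partial_{t}|z|_{s}^{2}+\sum_{j\geq1}|M_{j}z|_{s}^{2}\leq
N\big(|v'|_{s}^{2}+|F|_{s}^{2}\big).
$$
Integrating in $t$ and using Lemma~\ref{kohn}, we find
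$$
\sup_{t}|z_{t}|_{s}^{2}+\int_{S}^{T}|z_{t}|^{2}_{s+\varepsilon}\,dt\leq
N\big(\|v_{S}\|_{n}^{2}+\|F\|^{2}_{\bH^{n}}+\|v'\|_{\bH^{s}}^{2}\big).
$$
As $h\downarrow0$, this becomes \eqref{gain} by monotone convergence. \qed

\section{The It\^o-Wentzell formula as a product rule}\label{wentzell}

In this section $\sigma^{k},\nu^{k}$, $k=1,...,d_{1}$, satisfy
Assumption~\ref{basic}(i) on all of $\bR^{d}$ and vanish for
$|x|\geq R_{0}$. Put $\Gamma_{k}=L_{\sigma^{k}}+\nu^{k}$, and for
$t\in[S,T]$ define $X_{t}(x)$ and $Y_{t}(x)$ by
\begin{align*}
dX_{t}&=-\sigma^{k}_{t}(X_{t})\,dw^{k}_{t}
+\tfrac12(L_{\sigma^{k}_{t}}\sigma^{k}_{t})(X_{t})\,dt,& X_{S}&=x,\\
dY_{t}&=-\nu^{k}_{t}(X_{t})\,dw^{k}_{t}
+\tfrac12(L_{\sigma^{k}_{t}}\nu^{k}_{t})(X_{t})\,dt,& Y_{S}&=0.
\end{align*}

We use the following classical fact \cite[Theorem 4.6.5]{Ku}. {\em If the
coefficients of an It\^o equation are predictable and are bounded along
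with each of their space derivatives, then the solution has a version
which at every time is a diffeomorphism as a function of the starting
point, and whose derivatives of all orders in that point are jointly
continuous in the point and in time.}

Applied to the first equation and to the system, it provides such a version
of $X$ and an equally smooth version of $Y$. After a change on a null set,
for all $\omega$ we also have $X_{t}(x)=x$ and $Y_{t}(x)=0$ when
$|x|\geq R_{0}$.

\begin{remark}
In our situation invertibility follows easily from smoothness (compare
\cite[Sections 3 and 5]{Kr16}). The Jacobian matrix $DX$ solves a linear
equation, so by It\^o's formula $\det DX$ is the exponential of an integral
of the same kind as $Y$. Both sides are continuous in $(t,x)$, and hence
almost surely $\det DX$ has no zeros. A local diffeomorphism of $\bR^{d}$
which fixes the exterior of a ball is proper. It is therefore a covering,
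and so a bijection.
\end{remark}

For a function $\psi$, an operator $A$, and an open set $O\subset\Pi$ define
$$
\Phi_{t}\psi=e^{Y_{t}}\psi(X_{t}),\quad
\hat A=\Phi A\Phi^{-1},\quad
\hat O=\{(t,x)\in\Pi:(t,X_{t}(x))\in O\}.
$$
The set $\hat O$ is open. As usual, $\Phi_{t}$ extends to distributions by
duality, and it maps those vanishing in $O_{t}$ to those vanishing in
$\hat O_{t}$.

\begin{lemma}\label{conjugation}
For each $\omega$ the following assertions hold.

{\rm(i)} For every integer $n$, the operators $\Phi_{t}$ and
$\Phi_{t}^{-1}$ are bounded in $H^{n}$ uniformly in $t$.

{\rm(ii)} If $A$ is a first-order operator, so is $\hat A$. If
$M_{1},...,M_{d_{2}}$ span $O$, then $\hat M_{1},...,\hat M_{d_{2}}$ span
$\hat O$.
\end{lemma}

Proof. By continuity and compactness, $Y$ and the entries of $DX$ and
$(DX)^{-1}$ belong to $\cA$. Each of $\Phi_{t}$, $\Phi_{t}^{-1}$, and their
adjoints is a composition with $X_{t}$ or $X_{t}^{-1}$ followed by a
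multiplication by a function whose derivatives are bounded uniformly in
$t$. So (i) follows from the chain rule for $n\geq0$ and by duality for
$n<0$.

For $a\in\cA$ the operator $\hat a$ is the multiplication by $a(X)\in\cA$.
Differentiating $\Phi\psi$, we obtain the operator identities
$$
D_{j}=(D_{j}Y)+(D_{j}X^{i})\hat D_{i},\qquad j=1,...,d.
$$
They can be solved for the $\hat D_{i}$, which proves the first statement
in (ii). Conjugation preserves sums and products. Hence in $\hat O$ each
$\hat D_{i}$ is a combination of the identity and commutators of
$\hat M_{1},...,\hat M_{d_{2}}$, and by the same identities so is each
$D_{j}$. \qed

\begin{lemma}\label{product}
Let $p$ be an integer, and let $U$ be a continuous adapted $H^{-p}$-valued
process on $[S,T]$ with $dU=G^{0}\,dt+G^{k}\,dw^{k}$, where
$G^{0},...,G^{d_{1}}$ are predictable and have paths in $\bH^{-p}$. Then in
$H^{-p-2}$
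\begin{equation}\label{iw}
d(\Phi U)=\Phi\big(G^{0}-\Gamma_{k}G^{k}
+\tfrac12\Gamma_{k}\Gamma_{k}U\big)\,dt
+\Phi\big(G^{k}-\Gamma_{k}U\big)\,dw^{k}.
\end{equation}
\end{lemma}

Proof. By separability it suffices to check \eqref{iw} against each
$\phi\in C^{\infty}_{0}(\bR^{d})$. For a nonrandom
$\psi\in C^{\infty}_{0}(\bR^{d})$, apply It\^o's formula to
$e^{Y_{t}(x)}\psi(X_{t}(x))$ and integrate against $\phi(x)\,dx$. The
stochastic Fubini theorem applies because $Ee^{2Y_{t}(x)}$ is bounded, and
we get
$$
d(\Phi\psi,\phi)=\tfrac12(\Phi\Gamma_{k}\Gamma_{k}\psi,\phi)\,dt
-(\Phi\Gamma_{k}\psi,\phi)\,dw^{k}.
$$
If $U_{t}=y_{t}\psi$ with a real It\^o process $y$, then \eqref{iw} is just
the product rule for $y_{t}(\Phi_{t}\psi,\phi)$.

Choose an orthonormal basis of $H^{-p}$ inside $C^{\infty}_{0}(\bR^{d})$,
and let $\pi_{n}$ be the orthogonal projection on the span of its first $n$
elements. By linearity \eqref{iw} holds for $\pi_{n}U$. As $n\to\infty$, we
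have $\pi_{n}U_{t}\to U_{t}$ in $H^{-p}$ for all $t$. By dominated
convergence also $\pi_{n}U\to U$ and $\pi_{n}G^{j}\to G^{j}$ in $\bH^{-p}$
for each $\omega$. By Lemma~\ref{conjugation}(i) the integrands in
\eqref{iw} then converge in $\bH^{-p-2}$ for each $\omega$. Consequently the
integrals converge in probability uniformly in $t$, and \eqref{iw} holds
for $U$. \qed

\section{Proof of Theorem \ref{theorem}}\label{final}

Take a compact $K\subset Q$ and a $\zeta\in C^{\infty}_{0}(Q)$ equal to one
near $K$. Let $O$ be the interior of $\{\zeta=1\}$ in $\Pi$, and let
$U=\zeta u$. Choose $\chi\in C^{\infty}_{0}(B_{R_{0}})$ equal to one near
the projection of $\supp\zeta$ on $\bR^{d}$.

{\em Step 1. The substitution.} Test \eqref{spde} with $\chi\phi$, where
$\phi$ runs through a countable dense subset of $C^{\infty}_{0}(\bR^{d})$.
In view of Assumption~\ref{basic}, this shows that, outside a null set,
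$\chi u$ is a continuous $H^{-p}$-valued It\^o process for some integer
$p\geq0$. Hence $U=\zeta\chi u$ is as in Lemma~\ref{product}, with
$$
G^{0}=\zeta(Lu+cu+f)+u\,\partial_{t}\zeta,\qquad
G^{k}=\zeta(L_{\sigma^{k}}u+\nu^{k}u+g^{k}).
$$
These expressions do not change if all the coefficients
$\sigma^{j},c,\nu^{k}$ are multiplied by $\chi$. We do so from now on, and
Section~\ref{wentzell} becomes applicable.

Let $M_{j}=2^{-1/2}L_{\sigma^{d_{1}+j}}$, $j=1,...,d_{2}$. With a suitable
first-order operator $M_{0}$ we can write
$$
L+c=\tfrac12\Gamma_{k}\Gamma_{k}+M,\qquad
M=\sum_{j=1}^{d_{2}}M_{j}^{2}+M_{0}.
$$
For $\omega\in\Omega_{0}$ the operators $M_{1},...,M_{d_{2}}$ span $O$. To
see this, use Assumption~\ref{hormander} on $\supp\zeta$, multiply the
coefficients which it provides by $\chi$, and recall that
$[L_{\sigma},L_{\gamma}]=L_{[\sigma,\gamma]}$.

In $O$ we have $G^{0}=\frac12\Gamma_{k}\Gamma_{k}U+MU+\zeta f$ and
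$G^{k}=\Gamma_{k}U+\zeta g^{k}$. Thus \eqref{iw} takes the form
\begin{equation}\label{transformed}
d(\Phi U)=\big[\hat M\Phi U+\Phi\big(\zeta f-\Gamma_{k}(\zeta g^{k})\big)
+r^{0}\big]\,dt+\big[\Phi(\zeta g^{k})+r^{k}\big]\,dw^{k},
\end{equation}
where $r^{0}_{t},...,r^{d_{1}}_{t}$ vanish in $\hat O_{t}$. Introduce
$$
I_{t}=\int_{S}^{t}r^{k}_{s}\,dw^{k}_{s},\qquad
J_{t}=\int_{S}^{t}\Phi_{s}(\zeta_{s}g^{k}_{s})\,dw^{k}_{s},\qquad
v=\Phi U-J.
$$
By Assumption~\ref{data} and Lemma~\ref{conjugation}(i), almost surely $J$
is continuous in every $H^{n}$. The processes $I$ and $v$ are continuous in
$H^{-p-2}$.

With probability one, a continuous local martingale is constant on every
interval on which its quadratic variation is constant
\cite[Proposition IV.1.13]{RY}. Apply this to $(I_{t},\phi)$ for $\phi$ in a
countable dense subset of $C^{\infty}_{0}(B)$ and for all balls $B$ with
rational center and radius. It follows that almost surely, for every such
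ball and every interval with $(t_{1},t_{2})\times B\subset\hat O$, the
restriction of $I_{t}$ to $B$ is the same for all $t\in(t_{1},t_{2})$. These
cylinders cover $\hat O\cap\{S<t<T\}$, so $\partial_{t}I=0$ in this set.
Therefore, by \eqref{transformed}, almost surely we have in the same set
\begin{equation}\label{pathwise}
\partial_{t}v=\sum_{j=1}^{d_{2}}\hat M_{j}^{2}v+\hat M_{0}v+F,\qquad
F:=\hat MJ+\Phi\big(\zeta f-\Gamma_{k}(\zeta g^{k})\big).
\end{equation}

{\em Step 2. Smoothness.} Fix $\omega\in\Omega_{0}$ outside the null sets
met above. Then $F\in\bH^{n}$ and $v_{S}=\zeta_{S}u_{S}\in H^{n}$ for all
$n$, and $\hat M_{1},...,\hat M_{d_{2}}$ span $\hat O$ by
Lemma~\ref{conjugation}(ii). Take $\theta\in C^{\infty}_{0}(O)$ equal to one
near $K$, and $\eta\in C^{\infty}_{0}(\hat O)$ equal to one on the compact
set $\{(t,x):(t,X_{t}(x))\in\supp\theta\}$. Then
$$
\theta u=\theta U=\theta\,\Phi^{-1}(\eta v+\eta J).
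$$
Theorem~\ref{det} applied to \eqref{pathwise}, together with
Lemma~\ref{conjugation}(i), gives for all integers $m$ and $n$
\begin{equation}\label{last}
\sup_{t}\|\theta_{t}u_{t}\|_{n}\leq N_{0}\Big(\|\zeta_{S}u_{S}\|_{n}
+\|F\|_{\bH^{n}}+\|v\|_{\bH^{m}}+\sup_{t}\|J_{t}\|_{n}\Big).
\end{equation}
The number $N_{0}=N_{0}(\omega)<\infty$ does not depend on $u,f,g^{k}$,
because $\Phi$, $\hat M_{j}$, $\hat O$, $\theta$, and $\eta$ do not.

For $m=-p$ the right-hand side of \eqref{last} is finite, so $\theta u$ is
bounded in every $H^{n}$. It is also continuous in $H^{-p}$, and the
inequality $\|\cdot\|_{n}^{2}\leq\|\cdot\|_{-p}\|\cdot\|_{2n+p}$ shows that
it is continuous in every $H^{n}$. By Sobolev's embedding theorem all
$D^{\alpha}u$ are continuous near $K$. Since $Q$ is a countable union of
compact sets, assertion (i) follows.

{\em Step 3. The estimate.} Suppose that all $\zeta g^{k}$ vanish on
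$\Omega_{0}$. By the property of local martingales used in Step 1, $J=0$
almost surely on $\Omega_{0}$. There $v=\Phi(\zeta u)$ and
$F=\Phi(\zeta f)$. We may replace $m$ in \eqref{estimate} with its integer
part. Then \eqref{last}, Lemma~\ref{conjugation}(i), and Sobolev's embedding
theorem give \eqref{estimate} with a finite constant $N_{1}(\omega)$
independent of $u,f,g^{k}$.

It remains to make the constant measurable. For each admissible triple
$(u,f,g)$, form on $\Omega_{0}$ the ratio of the left-hand side of
\eqref{estimate} to the sum in parentheses, with $0/0=0$. Let $N$ be the
essential supremum of this family of random variables. It equals the
supremum of a countable subfamily, so $N\leq N_{1}<\infty$ almost surely on
$\Omega_{0}$. This proves (ii) and completes the proof of the theorem. \qed

\begin{thebibliography}{99}

\bibitem{Br} M. Bramanti, {\em Space regularity for evolution operators
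modeled on H\"ormander vector fields with time dependent measurable
coefficients}, arXiv:1903.07327.

\bibitem{CM} M. Chaleyat-Maurel and D. Michel, {\em Hypoellipticity
theorems and conditional laws}, Z. Wahrsch. Verw. Gebiete 65 (1984),
573--597.

\bibitem{Ho63} L. H\"ormander, ``Linear partial differential operators'',
Springer, Berlin, 1963.

\bibitem{Ho67} L. H\"ormander, {\em Hypoelliptic second order differential
equations}, Acta Math. 119 (1967), 147--171.

\bibitem{Ko} J.J. Kohn, {\em Pseudo-differential operators and
hypoellipticity}, Proc. Sympos. Pure Math., Vol. 23, Amer. Math. Soc.,
Providence, RI, 1973, 61--69.

\bibitem{Kr11} N.V. Krylov, {\em On the It\^o-Wentzell formula for
distribution-valued processes and related topics}, Probab. Theory Related
Fields 150 (2011), 295--319; arXiv:0904.2752.

\bibitem{Kr14} N.V. Krylov, {\em H\"ormander's theorem for parabolic
equations with coefficients measurable in the time variable}, SIAM J. Math.
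Anal. 46 (2014), 854--870; arXiv:1302.3985.

\bibitem{Kr16} N.V. Krylov, {\em H\"ormander's theorem for stochastic
partial differential equations}, St. Petersburg Math. J. 27 (2016),
461--479; arXiv:1309.5543.

\bibitem{Ku} H. Kunita, ``Stochastic flows and stochastic differential
equations'', Cambridge University Press, Cambridge, 1990.

\bibitem{Qi} J. Qiu, {\em $L^{2}$-theory of linear degenerate SPDEs and
$L^{p}$ $(p>0)$ estimates for the uniform norm of weak solutions},
Stochastic Process. Appl. 130 (2020), 1206--1225; arXiv:1503.06162.

\bibitem{RY} D. Revuz and M. Yor, ``Continuous martingales and Brownian
motion'', 3rd ed., Springer, Berlin, 1999.

\bibitem{We} A.D. Wentzell, {\em On the equations of the theory of
conditional Markov processes}, Theory Probab. Appl. 10 (1965), 357--361.

\end{thebibliography}

\end{document}
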